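\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\add}{add}
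\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ini}{in}

\title{Growth of infinite frieze patterns of affine type in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The infinite $\SL_2$-frieze patterns attached to the tubes of an affine quiver are known to share their growth coefficients. We extend this theorem from $\SL_2$ to every simply connected, simply laced simple group $G$. Each tube carries a frieze pattern of type $G$, given by cluster characters, with one growth coefficient for each representation of $G$. For every cluster-tilting object, we prove that these coefficients do not depend on the tube and can be read off from a homogeneous tube. There are no other relations between the patterns. At positive specialisations the patterns are positive and grow at the same exponential rates.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
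\tableofcontents

\section{Introduction}

Frieze patterns were introduced by Coxeter~\cite{Cox} as arrays of integers whose adjacent $2\times2$ minors are equal to $1$. Those with infinitely many rows were studied in~\cite{BPT}. If such a pattern is $n$-periodic, then the difference between an entry in row $kn$ and the entry above it in row $kn-2$ is a constant $s_k$, the $k$-th \emph{growth coefficient}~\cite{BFPT}. The diagonals of the pattern solve a periodic linear recurrence of order two, and $s_k$ is the trace of the $k$-th power of its monodromy.

Periodic patterns arise in representation theory when a cluster character is applied to a tube of an affine quiver $Q$. Different tubes give different patterns, often of different periods, but with equal growth coefficients. This was shown in type $\widetilde A$ in~\cite{BFPT}, in type $\widetilde D$ in~\cite{BBGTY}, and for all affine quivers and all cluster-tilting objects by Baur, Felikson, Prasad, Tumarkin and Y\i ld\i r\i m~\cite[Section~4]{BFPTY}. They also proved that
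\begin{equation}\label{eq:old}
s_k=X^T_{M_\lambda[k]}-X^T_{M_\lambda[k-2]},
\end{equation}
where $M_\lambda[k]$ has quasi-length $k$ in a homogeneous tube. These identities are closely related to the difference properties of Dupont~\cite{Du} and Ding--Xiao--Xu~\cite{DXX}. Plamondon and Stella~\cite{PS} treat skew-symmetrizable affine types by means of theta functions.

All of these results concern the group $\SL_2$. Frieze patterns have higher rank versions: the $\SL_k$-friezes of~\cite{BR} and, for any Dynkin diagram $\Delta$, the solutions of the $T$-system of type $\Delta$~\cite{KNS}. Let $G$ be the simply connected group of type $\Delta$. A periodic pattern of type $\Delta$ has a growth coefficient $s_f$ for every virtual character $f$ of $G$. For $\SL_k$ it is the value of $f$ on the monodromy (Section~\ref{sec:friezes}).

In this paper we prove the theorem of~\cite{BFPTY} for every affine quiver $Q$ and every Dynkin quiver $\Delta$. Let $T$ be any cluster-tilting object in the cluster category of $\CC Q\otimes\CC\Delta$. To a tube of $Q$ we attach the cluster characters $X^T_{M\otimes P_a}$, where $M$ runs through the tube and $P_a$ through the indecomposable projective $\CC\Delta$-modules. We show the following.
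\begin{itemize}
\item These characters form a frieze pattern of type $\Delta$ whose growth coefficients do not depend on the tube. The coefficient of the Kirillov--Reshetikhin character $\ch W^{(a)}_m$ is $X^T_{M_\lambda[m]\otimes P_a}$ (Theorem~\ref{thm:main}). The case $\Delta=A_1$ is the theorem of~\cite{BFPTY}.
\item The equalities of growth coefficients generate all polynomial relations between the quiddity rows of the tubes (Theorem~\ref{thm:relations}).
\item At every positive specialisation the patterns are positive, their common monodromy is regular, and their growth rates per period agree (Theorem~\ref{thm:positive}).
\end{itemize}
In particular, the Euler characteristics of the varieties of $k$-step filtrations of the modules in a tube form an $\SL_k$-frieze, and the monodromy matrices of all tubes are conjugate (Corollary~\ref{cor:flags}). We work without coefficients, and treat non-simply-laced diagrams only through folding (Remark~\ref{rem:folding}).

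The proof rests on the fact that the entries are periodic under an automorphism of infinite order. We show in Section~\ref{sec:auto} that periodic Laurent polynomials are determined by their leading forms for a suitable grading. In Section~\ref{sec:rep} we identify the leading forms of the entries with $q$-characters. The leading form of a growth coefficient then involves only the sum of the dimension vectors at the mouth of the tube, which is the same for all tubes.

Several ideas come from earlier work. The category and the automorphism are those used by Keller~\cite{Ke13} for pairs of Dynkin diagrams. Cecotti and Del Zotto~\cite{CDZ} argued on physical grounds that the product of $Q$ and $\Delta$ describes a single gauge group $G$ coupled to one matter sector for each non-homogeneous tube, and our result agrees with that picture. For the Kronecker quiver and $\Delta$ of type $A$, Williams~\cite{Wi} showed that the relativistic Toda Hamiltonians are cluster characters; see also~\cite{CiDZ}. In the same case, Di Francesco and Kedem~\cite{DFK} evaluate conserved quantities by letting time tend to infinity. For $Q$ of type $\widetilde A$ and $\Delta$ of type $A$, one expects a common monodromy from the description by local systems on an annulus~\cite{FG,Py}.

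\section{Frieze patterns of higher rank and their growth coefficients}\label{sec:friezes}

Fix a quiver $\Delta$ of type $A$, $D$ or $E$. Its vertices are denoted $a,b,c$, and $c\sim a$ means that $c$ and $a$ are adjacent. The representation ring $R(G)$ is the ring of Weyl group invariants in $\Z[z_a^{\pm1}]$, where $z_a=e^{\omega_a}$. The simple reflection at $b$ sends $z_b$ to $z_b^{-1}\prod_{c\sim b}z_c$ and fixes the other variables. Let $\rho_a>0$ be the coefficient of the $a$-th simple root in the sum of all positive roots, so that
\begin{equation}\label{eq:rho}
2\rho_a-\sum_{c\sim a}\rho_c=2.
\end{equation}

\begin{definition}
An \emph{infinite frieze pattern of type $\Delta$} is a family $\F=(w^a_{p,m})$ of elements of a commutative ring, where $a\in\Delta_0$, $p\in\Z$ and $m\ge0$, such that $w^a_{p,0}=1$ and
\begin{equation}\label{eq:diamond}
w^a_{p,m}w^a_{p+1,m}-w^a_{p,m+1}w^a_{p+1,m-1}=\prod_{a\to c}w^c_{p,m}\prod_{c\to a}w^c_{p+1,m}\qquad(m\ge1).
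\end{equation}
The entries with $m=1$ form the \emph{quiddity row}, and those with a fixed $a$ form the $a$-th \emph{layer}. The pattern is \emph{$n$-periodic} if $w^a_{p+n,m}=w^a_{p,m}$ for all $a,p,m$.
\end{definition}

The period is part of the data and need not be minimal. For $\Delta=A_1$, equation~\eqref{eq:diamond} is the usual diamond rule.

We recall the solution of~\eqref{eq:diamond} by $q$-characters. Let $\Pi$ be the preprojective algebra of $\Delta$, with the arrows of $\Delta$ in degree $0$ and their opposites in degree $1$. Let $\Lambda_a$ be its graded indecomposable projective module at $a$. For a central variable $\varepsilon$ of degree $-1$, consider the graded $\Pi[\varepsilon]$-module
\[
L^a_{p,m}=\Lambda_a\otimes\CC[\varepsilon]/(\varepsilon^m),
\]
where the second factor is placed in degrees $p,\dots,p+m-1$. For indeterminates $Y_{a,p}$, put
\begin{align}
A_{a,p}&=Y_{a,p}Y_{a,p+1}\prod_{a\to c}Y_{c,p}^{-1}\prod_{c\to a}Y_{c,p+1}^{-1},\notag\\
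\Psi^a_{p,m}&=Y_{a,p}\cdots Y_{a,p+m-1}\int_U\ \prod_{b,k}A_{b,k}^{-\dim(L^a_{p,m}/U)_{b,k}}.\label{eq:Psi}
\end{align}
Here $U$ runs through the graded submodules of $L^a_{p,m}$, and the subscript $(b,k)$ refers to vertex $b$ and degree $k$. All integrals are taken with respect to the Euler characteristic.

Choose integers $\xi_a$ with $\xi_c=\xi_a+1$ whenever $a\to c$, and identify $Y_{a,p}$ with the variable $Y_{a,q^{2p+\xi_a}}$ of Frenkel and Reshetikhin~\cite{FR}. By Hernandez and Leclerc~\cite[Theorem~4.8 and Remark~4.9]{HL}, $\Psi^a_{p,m}$ is the $q$-character of the Kirillov--Reshetikhin module $W^{(a)}_m$ with highest monomial $Y_{a,p}\cdots Y_{a,p+m-1}$. They use submodules of the dual of $L^a_{p,m}$; see~\cite[Section~5]{FuM} for this description of their modules. We need the following known properties of these $q$-characters.

\begin{theorem}[\cite{FR,FM01,Na}]\label{thm:qchar}\leavevmode
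\begin{enumerate}
\item The coefficients of $\Psi^a_{p,m}$ are non-negative, and the substitution $Y_{b,k}\mapsto z_b$ turns it into $\ch W^{(a)}_m\in R(G)$.
\item The $\Psi^a_{p,m}$ satisfy~\eqref{eq:diamond}.
\item For each vertex $b$, every $\Psi^a_{p,m}$ is an integer polynomial in the $Y_{c,k}^{\pm1}$ with $c\ne b$ and the $Y_{b,k}(1+A_{b,k}^{-1})$.
\end{enumerate}
\end{theorem}

The next proposition is a form of the Frobenius pullback of Frenkel and Mukhin~\cite{FM02}. We include a direct proof, following the method of~\cite{FM01}.

\begin{prop}\label{prop:frobenius}
Fix $n\ge1$, impose $Y_{a,p+n}=Y_{a,p}$, and put $z_a=Y_{a,1}\cdots Y_{a,n}$. Then the $\Psi^a_{p,1}$ with $p\in\Z/n$ are algebraically independent, and for every $f\in R(G)$ there is a unique integer polynomial $s_f$ such that
\[
f(z)=s_f\big((\Psi^a_{p,1})_{a,p}\big).
\]
\end{prop}

\begin{proof}
Give $Y_{a,p}$ the \emph{height} $\rho_a/n$. By~\eqref{eq:rho}, $A_{a,p}$ has height $2/n$. Thus $\Psi^a_{p,1}$ is $Y_{a,p}$ plus terms of smaller height, which proves the independence.

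Let $\cK_b$ be the ring generated by the $Y_{c,p}^{\pm1}$ with $c\ne b$ and the $u_p=Y_{b,p}(1+A_{b,p}^{-1})$. Distinct monomials in these generators have distinct highest terms. Hence the highest homogeneous component of an element of $\cK_b$ contains no negative power of any $Y_{b,p}$. The highest component of an element of $\bigcap_b\cK_b$ is therefore a polynomial in the $Y_{a,p}$, and has non-negative height. Subtracting the same polynomial in the $\Psi^a_{p,1}$ lowers the height, and we stay in $\bigcap_b\cK_b$ by Theorem~\ref{thm:qchar}(3). So the $\Psi^a_{p,1}$ generate $\bigcap_b\cK_b$.

It remains to show that $f(z)\in\cK_b$. Write $u_p=Y_{b,p}+d_p/Y_{b,p+1}$, where $d_p$ is a monomial in the $Y_{c,k}$ with $c\ne b$. Then
\[
\begin{pmatrix}u_p&-d_p\\1&0\end{pmatrix}\begin{pmatrix}Y_{b,p+1}\\1\end{pmatrix}=Y_{b,p+1}\begin{pmatrix}Y_{b,p}\\1\end{pmatrix}.
\]
The product of these matrices over $p=1,\dots,n$ has eigenvalue $z_b$ and determinant $\prod_{c\sim b}z_c$. Its trace $z_b+z_b^{-1}\prod_{c\sim b}z_c$ lies in $\cK_b$. This trace and the $z_c^{\pm1}$ with $c\ne b$ generate the invariants of the simple reflection at $b$.
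\end{proof}

\begin{definition}
The \emph{growth coefficient} $s_f(\F)$ of an $n$-periodic pattern $\F$ is the value of $s_f$ on its quiddity row.
\end{definition}

The map $f\mapsto s_f(\F)$ is a ring homomorphism. For a complex pattern it is therefore evaluation at a semisimple conjugacy class of $G$, which we call the \emph{monodromy} of $\F$. We write $s_{\omega_a}$ for the polynomial attached to the $a$-th fundamental character. If $w^a_{p,1}$ is given height $\rho_a/n$, the proof above shows that
\begin{equation}\label{eq:top}
s_{\omega_a}=w^a_{1,1}\cdots w^a_{n,1}+\text{terms of smaller height}.
\end{equation}

\begin{example}\label{ex:SLk}
Let $\Delta$ be $1\to2\to\dots\to k-1$, and let $\F$ have non-zero complex entries. By the Desnanot--Jacobi identity, the $a$-th layer consists of the adjacent $a\times a$ minors of the first layer, bordered by zeros. The first layer is a tame infinite $\SL_k$-frieze. Its diagonals satisfy
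\begin{equation}\label{eq:recurrence}
\sum_{a=0}^k(-1)^aw^a_{p-a+1,1}V_{p-a}=0,\qquad\text{where } w^0_{p,1}=w^k_{p,1}=1.
\end{equation}
Let $\mathsf M$ be the shift $(V_p)\mapsto(V_{p+n})$ on the space of solutions. We claim that $s_f(\F)=f(\mathsf M)$.

Both sides are polynomials in the quiddity row, so we may take $w=\Psi$. Put $\lambda_{j,p}=Y_{j,p}/Y_{j-1,p+1}$, with $Y_{0,p}=Y_{k,p}=1$. Then
\[
\Psi^a_{p,1}=\sum_{j_1<\dots<j_a}\lambda_{j_1,p+a-1}\cdots\lambda_{j_a,p}.
\]
The operator in~\eqref{eq:recurrence} thus factors as $(1-\lambda_1D)\cdots(1-\lambda_kD)$, where $(DV)_p=V_{p-1}$. So $\mathsf M$ has the eigenvalues $\prod_p\lambda_{j,p}=z_j/z_{j-1}$, and the claim follows. For $\SL_2$, the $l$-th growth coefficient of~\cite{BFPT} is $s_f$ with $f=z^l+z^{-l}$.
\end{example}

\section{Growth via the Zamolodchikov transformation}\label{sec:auto}

\subsection{The setting}
Let $Q$ be an acyclic affine quiver, with vertices denoted $i,j$. Let $\delta$ be its minimal positive imaginary root and $\partial=\langle\delta,-\rangle$ the defect. Let $\cC$ be the cluster category of $H=\CC Q\otimes\CC\Delta$; the facts we use are collected in Appendix~\ref{app}. For $M\in D^b(\CC Q)$ and $N\in D^b(\CC\Delta)$, we write $M\otimes N$ also for its image in $\cC$. The object $T_0=\bigoplus P_i\otimes P_a$ is cluster-tilting. We put $X=X^{T_0}$, with initial variables $x_{ia}=X_{\Sigma P_i\otimes P_a}$.

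Reflection functors for $Q$ preserve the tubes and induce equivalences of the categories $\cC$ compatible with the objects $M\otimes N$. Since our theorems concern all cluster-tilting objects, we may fix an orientation as in the next lemma.

\begin{lemma}\label{lem:orientation}
After reflections of $Q$, there are rational numbers $0<h_i<1$ and a linear form $\varphi$ on $K_0(\CC Q)$ such that $\varphi(S_i)>0$ and $\varphi(\tau^{-t}P_i)=\delta_i(h_i+t)$ for all $i$ and all $t\in\Z$.
\end{lemma}

\begin{proof}
If $Q$ is a tree, let $h_i$ be $1/4$ and $3/4$ on the two classes of a bipartition. If $Q$ has type $\widetilde A_{n_1,n_2}$, number the vertices cyclically by $\Z/N$, where $N=n_1+n_2$, and let $h_i$ be the fractional part of $(in_1+\frac12)/N$. Orient each edge towards the smaller value of $h$. On the cycle, $n_1$ arrows point one way and $n_2$ the other. So in both cases this orientation is obtained by reflections.

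Define $\varphi(P_i)=\delta_ih_i$. The formula for all $t$ follows from the mesh relations, because
\[
\delta_i(2h_i+1)=\sum_{j\to i}\delta_jh_j+\sum_{i\to j}\delta_j(h_j+1).
\]
Indeed, the right side is $2\delta_i(h_i+\frac12)$ for a tree, and $(h_i+\frac{n_1}N)+(h_i+\frac{n_2}N)$ for a cycle. Finally, $\varphi(S_i)=\delta_ih_i-\sum_{i\to j}\delta_jh_j$. For a tree this is $\delta_i/4$. For a cycle it is $h_i$ at a sink, $1-h_i$ at a source, and $h_i-h_j>0$ otherwise.
\end{proof}

For $v\in K_0(\CC Q)$ define the monomials
\[
Y_a(v)=\prod_ix_{ia}^{-\langle v,S_i\rangle},\qquad
A_a(v)=Y_a(v)Y_a(\tau^{-1}v)\prod_{a\to c}Y_c(v)^{-1}\prod_{c\to a}Y_c(\tau^{-1}v)^{-1}.
\]
Every Laurent monomial in the $x_{ia}$ is uniquely of the form $\prod_aY_a(v_a)$. Let $B=\End_\cC(T_0)$. A $B$-module $Z$ has a component $Z_b$ at each vertex $b$ of $\Delta$, and $Z_b$ is a $\CC Q$-module. The next lemma holds for every orientation of $Q$.

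\begin{lemma}\label{lem:CC}
Let $M$ be a $\CC Q$-module. The $B$-module $Z=\Hom_\cC(T_0,M\otimes P_a)$ is $(M\otimes P_a)\otimes_HB=\bigoplus_{k\ge0}\tau_-^kM\otimes\tau_-^kP_a$, where $\tau_-=H^0\tau^{-1}$. Moreover,
\begin{equation}\label{eq:CC}
X_{M\otimes P_a}=Y_a(M)\int_{U\subseteq Z}\ \prod_bA_b(Z_b/U_b)^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
By~\eqref{eq:orbit}, $Z=\bigoplus_{k\in\Z}H^0(\tau^{-k}M\otimes\tau^{-k}P_a)$. For $k<0$ the two factors lie in $D^{\ge0}$ and $D^{\ge1}$, and for $k\ge0$ both lie in $D^{\le0}$. This gives the first claim.

We apply~\eqref{eq:character}, identifying $K_0(\add T_0)$ and $K_0(\operatorname{mod}B)$ with $K_0(H)$. The index of $M\otimes P_a$ is $[M]\otimes[P_a]$, since this module has projective dimension at most one. By~\eqref{eq:quiver}, the coefficient of $\beta(e)$ at the vertex of a simple module $S$ is
\[
\langle e,S\rangle_H-\langle S,e\rangle_H=\langle e-(\tau\otimes\tau)^{-1}e,S\rangle_H.
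\]
Thus $\beta=1-(\tau\otimes\tau)^{-1}$. In $K_0(\CC\Delta)$ we have $[S_b]=[P_b]-\sum_{b\to c}[P_c]$ and $-\tau^{-1}[S_b]=[P_b]-\sum_{c\to b}[P_c]$. Hence $x^{\beta(v\otimes[S_b])}=A_b(v)^{-1}$.
\end{proof}

\begin{lemma}\label{lem:mesh}
Let $M$ be a shift of some $\tau^tP_i$, and let $N\in D^b(\CC\Delta)$ be indecomposable. Let $\tau M\to E\to M\to$ and $N\to E'\to\tau^{-1}N\to$ be Auslander--Reiten triangles. For every cluster-tilting object $T$,
\[
X^T_{\tau M\otimes N}\,X^T_{M\otimes N}=X^T_{E\otimes N}+X^T_{M\otimes E'}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:orbit} and the K\"unneth formula,
\[
\Ext^1_\cC(M\otimes N,\tau M\otimes N)=\bigoplus_{k\in\Z}\ \bigoplus_{e+e'=1}\Ext^e(M,\tau^{k+1}M)\otimes\Ext^{e'}(N,\tau^kN).
\]
To compute the factors we may assume that $M$ and $N$ are projective. For a projective $P$, the object $\tau^kP$ lies in $D^{\le0}$ if $k\le0$ and in $D^{\ge1}$ if $k\ge1$. So only $k=0$ contributes, and the space is one-dimensional. In $\cC$ we have $M\otimes\tau^{-1}N\cong\tau M\otimes N$. The two given triangles therefore yield non-split triangles between $M\otimes N$ and $\tau M\otimes N$ in the two directions, and~\eqref{eq:mult} applies.
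\end{proof}

Put $J_i(t)=\Sigma\tau^tP_i$ and $x_{ia}(t)=X_{J_i(t)\otimes P_a}$. Thus $x_{ia}(0)=x_{ia}=Y_a(J_i(0))$, and the $J_i(t)=\tau^{t-1}I_i$ with $t\ge1$ are the indecomposable preinjective modules. The mesh relations and Lemma~\ref{lem:mesh} read
\begin{align}
[J_i(t)]+[J_i(t+1)]&=\sum_{i\to j}[J_j(t)]+\sum_{j\to i}[J_j(t+1)],\label{eq:meshK}\\
x_{ia}(t)\,x_{ia}(t+1)&=\prod_{i\to j}x_{ja}(t)\prod_{j\to i}x_{ja}(t+1)+\prod_{c\to a}x_{ic}(t)\prod_{a\to c}x_{ic}(t+1).\label{eq:T}
\end{align}
Since $Q$ and $\Delta$ are acyclic, \eqref{eq:T} computes the $x_{ia}(t+1)$ from the $x_{ia}(t)$ one at a time, starting at the sources of $Q$ and the sinks of $\Delta$. It can also be run backwards, and no subtraction occurs. So $\zeta\colon x_{ia}\mapsto x_{ia}(1)$ is an automorphism of the field of rational functions, the \emph{Zamolodchikov transformation}.

Let $\Phi$ be the autoequivalence of $\cC$ induced by $\tau\otimes1$. We have $X^{\Phi T_0}_{\Phi C}=X_C$, so Lemma~\ref{lem:substitution} gives
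\begin{equation}\label{eq:zeta}
\zeta X_C=X_{\Phi C}\qquad\text{for all }C\in\cC.
\end{equation}

\subsection{Periodic Laurent polynomials}
Grade the Laurent polynomials by $\deg x_{ia}=\delta_i\rho_a$. By~\eqref{eq:rho},
\begin{equation}\label{eq:deg}
\deg Y_a(v)=\rho_a\partial(v),\qquad\deg A_a(v)=2\partial(v).
\end{equation}
Let $\ini(F)$ be the component of highest degree of $F$, extended multiplicatively to rational functions. Let $\mathcal P$ be the ring of Laurent polynomials fixed by some positive power of $\zeta$.

\begin{prop}\label{prop:injective}
For every non-zero $F\in\mathcal P$, the form $\ini(F)$ has degree $0$. Consequently $\ini$ is an injective ring homomorphism on $\mathcal P$.
\end{prop}

\begin{proof}
We claim that $\ini(x_{ia}(1))=Y_a(J_i(1))$, which has degree $\delta_i\rho_a$. Argue by induction along the recursion~\eqref{eq:T}. The first term on its right side has degree $2\delta_i\rho_a$, and the second has degree $\delta_i(2\rho_a-2)$. So the claim follows from~\eqref{eq:meshK}.

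Let $\zeta_0$ be the monomial automorphism $Y_a(v)\mapsto Y_a(\tau v)$. It preserves degrees, and the claim gives $\ini(\zeta F)=\zeta_0\ini(F)$ for every rational function $F$. If $F\in\mathcal P$, a power of $\zeta_0$ therefore permutes the finitely many monomials $\prod_aY_a(v_a)$ of $\ini(F)$. Each $v_a$ then has a finite $\tau$-orbit, so $\partial(v_a)=0$ by~\eqref{eq:coxeter}. Hence the degree is $0$, and on $\mathcal P$ the map $\ini$ is the projection to degree $0$.
\end{proof}

\subsection{Positive specialisations}
The following analytic counterpart of Proposition~\ref{prop:injective} is needed only for Theorem~\ref{thm:positive}. Let $d$ and $\kappa$ be as in~\eqref{eq:coxeter}.

\begin{prop}\label{prop:limit}
Specialise the $x_{ia}$ to positive real numbers, and let $t\to+\infty$ through multiples of $d$.
\begin{enumerate}
\item For every regular module $R$, the value of $\zeta^tY_a(R)$ tends to a positive limit $y_a(R)$.
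\item For every non-zero preinjective module $J$, the value of $\zeta^tA_a(J)^{-1}$ tends to $0$.
\item The numbers $g_a=y_a(\delta)$ satisfy $g_a^2>\prod_{c\sim a}g_c$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eta_{ia}(t)>0$ be the second term on the right of~\eqref{eq:T} divided by the first, and put $\ell_{ia}(t)=\log(1+\eta_{ia}(t))$. Define linear forms $\mu^a_t$ on $K_0(\CC Q)$ by $\mu^a_t(J_i(t))=\log x_{ia}(t)$. Then $\zeta^tY_a(v)=\exp\mu^a_t(\tau^tv)$.

We have $\tau^t[S_i]=[J_i(t+1)]-\sum_{j\to i}[J_j(t+1)]$. Comparing~\eqref{eq:meshK} with the logarithm of~\eqref{eq:T} gives $(\mu^a_{t+1}-\mu^a_t)(\tau^tS_i)=\ell_{ia}(t)$. Hence, for $t\ge0$,
\begin{align}
\mu^a_{t+1}(v)-\mu^a_t(v)&=\sum_i(\tau^{-t}v)_i\,\ell_{ia}(t),\label{eq:increment}\\
\log x_{ja}(t)&=\mu^a_0(J_j(t))+\sum_{0\le s<t}\sum_i\dim J_j(t-s)_i\;\ell_{ia}(s),\label{eq:sum}
\end{align}
where the subscript $i$ on a class denotes a coordinate of its dimension vector. By~\eqref{eq:coxeter}, $[J_j(t)]=\kappa t\delta_j\delta+O(1)$.

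\emph{Step 1. There is an open box of initial values on which $\log x_{ja}(t)=O(t+1)$ uniformly.}
Put $L'=1+\max_a\rho_a$ and $\psi=\varphi+L'\partial$, so that $\psi(J_j(t))=\delta_j(t+L'-h_j)$. For a large number $L$, consider the initial values with $|\log x_{ja}-L\rho_a\psi(J_j(0))|<1$. We show, by induction along the recursion, that the sum of all the $\ell_{ia}(t)$ met so far is at most $1$.

While this holds, \eqref{eq:sum} gives
\[
\log x_{ja}(t)=L\rho_a\psi(J_j(t))+O(t+1)
\]
for every value already computed, with a constant independent of $L$. Here we use that $\ell_{ia}(t-1)$ occurs in~\eqref{eq:sum} only if there is a path from $i$ to $j$. With $u=t+L'-h_i\ge t+\rho_a$, the next ratio satisfies
\[
\log\eta_{ia}(t)\le L\delta_i\big((2\rho_a-2)(u+1)-2\rho_au\big)+O(t+1)\le-2L(t+1)+O(t+1).
\]
For large $L$, the resulting bounds on $\ell_{ia}(t)\le\eta_{ia}(t)$ sum to at most $1$ over all $i$, $a$ and $t\ge0$. This completes the induction.

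\emph{Step 2. For all positive initial values, $\sum_{t\ge0}\ell_{ia}(t)<\infty$.}
By Lemma~\ref{lem:CC}, $x_{ja}(t)$ is a Laurent polynomial whose exponents are $O(t)$. A polynomial of degree at most $D$ that is bounded by $1$ on a fixed box is bounded by $e^{O(D)}$ at any fixed point. This is the extremal property of the Chebyshev polynomials, applied to one variable at a time. By Step~1, $t^{-1}\log x_{ja}(t)$ is therefore bounded above at every positive point.

All terms of the double sum in~\eqref{eq:sum} are non-negative. Keep those with $s\le S$, divide by $t$, and let $t\to\infty$. We find that $\sum_{s\le S}\sum_i\delta_i\ell_{ia}(s)$ is bounded independently of $S$.

\emph{Step 3. Proof of (1) and (2).}
The classes $\tau^{-t}[R]$ are bounded and $\tau^dR\cong R$, so (1) follows from~\eqref{eq:increment} and Step~2. For (2) we may take $J=J_i(k)$ with $k\ge1$. For fixed $k'\ge0$, \eqref{eq:increment} gives $\mu^c_t(J_i(t+k'))=\log x_{ic}(t+k')+o(1)$. By~\eqref{eq:T},
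\[
\zeta^tA_a(J)^{-1}=(1+o(1))\,\frac{\eta_{ia}(t+k-1)}{1+\eta_{ia}(t+k-1)}\longrightarrow0.
\]

\emph{Step 4. Proof of (3).}
The numbers $\sigma_a(t)=\mu^a_t(\delta)$ increase to $\sigma_a=\log g_a$. By~\eqref{eq:increment}, \eqref{eq:sum} and Step~2, $\log x_{ja}(t)=\kappa\delta_j\sum_{s=1}^t\sigma_a(s)+O(1)$. If $\mathsf C$ is the Cartan matrix of $\Delta$, this gives
\[
\log\eta_{ia}(t)=-\kappa\delta_i\sum_{s=1}^t(\mathsf C\sigma(s))_a+O(1).
\]
Since $\eta_{ia}(t)\to0$, the sum on the right tends to $+\infty$. In particular $(\mathsf C\sigma)_a\ge0$.

Suppose that $\Gamma=\{a:(\mathsf C\sigma)_a=0\}$ is not empty. For $c\notin\Gamma$ the $\eta_{ic}(t)$ decay exponentially, so $\sum_s(\sigma_c-\sigma_c(s))<\infty$. Let $\rho^\Gamma$ be the sum of the positive roots supported on $\Gamma$. Then
\[
\sum_{a\in\Gamma}\rho^\Gamma_a(\mathsf C\sigma(s))_a=\sum_c(\mathsf C\rho^\Gamma)_c\,(\sigma_c(s)-\sigma_c).
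\]
The terms with $c\in\Gamma$ are non-positive, because $(\mathsf C\rho^\Gamma)_c=2$. The others are summable in $s$. So the partial sums of the left side are bounded above, a contradiction.
\end{proof}

\section{Growth via cluster characters of tubes}\label{sec:rep}

Let $\cT$ be a tube of $Q$ of rank $n\ge1$. Number its quasi-simple modules $R_p$, $p\in\Z/n$, so that $R_{p+1}=\tau^{-1}R_p$. The module $R_p[m]$ has quasi-socle $R_p$ and quasi-composition factors $R_p,\dots,R_{p+m-1}$. For a cluster-tilting object $T$ of $\cC$, put
\[
\F^T_\cT=\big(X^T_{R_p[m]\otimes P_a}\big)_{a,p,m}.
\]
We first compute the leading forms of the entries for $T=T_0$.

\begin{prop}\label{prop:leading}
The element $X_{R_p[m]\otimes P_a}$ lies in $\mathcal P$, and its leading form is obtained from $\Psi^a_{p,m}$ by the substitution $Y_{b,k}\mapsto Y_b(R_k)$.
\end{prop}

\begin{proof}
By~\eqref{eq:zeta}, the element is fixed by $\zeta^n$. In Lemma~\ref{lem:CC}, all the $Z_b$ lie in $\add\cT$. A quotient of a regular module has non-negative defect, and the defect is zero exactly when the quotient is regular. By~\eqref{eq:deg}, the part of degree $0$ of~\eqref{eq:CC} is the integral over those $U$ for which all $U_b$ lie in $\add\cT$. By Proposition~\ref{prop:injective}, this part is the leading form.

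The category $\add\cT$ is equivalent to that of finite-dimensional nilpotent $\Z/n$-graded $\CC[\varepsilon]$-modules, with $R_k$ corresponding to the simple module in degree $k$. The functor $\tau^{-1}$ corresponds to raising degrees by one, since Serre duality determines it up to isomorphism. By~\eqref{eq:B}, a $B$-module is a family of $\CC Q$-modules $Z_b$ with an associative action of $\Pi$, in which a path of degree $k$ from $b$ to $c$ acts by a map $\tau_-^kZ_b\to Z_c$. The $B$-modules with all components in $\add\cT$ thus correspond to $\Z/n$-graded $\Pi[\varepsilon]$-modules on which $\varepsilon$ is nilpotent. By Lemma~\ref{lem:CC}, $Z$ corresponds to $L^a_{p,m}$ with its grading reduced modulo $n$.

On modules killed by $\varepsilon^m$, the equivalence is exact and hence is given by tensoring with a bimodule. The resulting bijection from the $\Z/n$-graded submodules of $L^a_{p,m}$ to the submodules $U$ above is therefore a morphism of varieties, and it preserves Euler characteristics.

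Finally, the $\Z$-grading of $L^a_{p,m}$ defines an action of $\CC^*$ on its $\Z/n$-graded submodules. This action preserves the integrand, so we may integrate over its fixed points, which are the $\Z$-graded submodules. The substitution sends $A_{b,k}$ to $A_b(R_k)$, and we obtain~\eqref{eq:Psi}.
\end{proof}

The next proposition allows us to pass from $T_0$ to any $T$, without assuming that the two are connected by mutations.

\begin{prop}\label{prop:anyT}
Let $T$ be a cluster-tilting object and put $U_{ia}=\Sigma P_i\otimes P_a$. The Laurent polynomials $X^T_{U_{ia}}$ are algebraically independent and take positive values at every positive point. The substitution $x_{ia}\mapsto X^T_{U_{ia}}$ sends $X_C$ to $X^T_C$ for all $C\in\cC$.
\end{prop}

\begin{proof}
We use the notation $\ind$, $\beta$ and $F=\Hom_\cC(T,-)$ of~\eqref{eq:character}. Put $v=\sum_i\varphi(S_i)[P_i]$, so that $\varphi=\langle v,-\rangle$. Lemma~\ref{lem:orientation} gives $(\tau-1)^2v=0$. The Coxeter transformation of $\Delta$ does not have the eigenvalue $1$, so $1-\tau\otimes\tau$ is invertible over $\QQ$ on $\ker(\tau-1)^2\otimes K_0(\CC\Delta)$. The index induces a linear map $K_0(H)\to\operatorname{coker}\beta$ that is invariant under $\tau\otimes\tau$. Over $\QQ$, this map therefore vanishes on $v\otimes[\CC\Delta]$. Hence
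\[
\theta:=\sum_{i,a}\varphi(S_i)\ind U_{ia}=\beta(\gamma)
\]
for a rational vector $\gamma$.

Let $U=\bigoplus U_{ia}$ and let $V$ be a non-zero quotient of $FU$. Take a triangle $T^1\to T^0\to U_{ia}\to$ with $T^0,T^1\in\add T$. Since $U$ is rigid, $\Hom(T^0,U)\to\Hom(T^1,U)$ is onto. Since $FT^1$ is projective, so is $\Hom(FT^0,V)\to\Hom(FT^1,V)$. Thus
\[
\ind U_{ia}\cdot\underline{\dim}\,V=\dim\Hom(FU_{ia},V).
\]
These numbers are non-negative and not all zero, so $\theta\cdot\underline{\dim}\,V>0$. As $\beta$ is skew-symmetric, $\gamma\cdot\beta(\underline{\dim}\,V)<0$. By~\eqref{eq:character}, $X^T_{U_{ia}}$ is $x^{-\ind U_{ia}}$ plus terms of smaller $\gamma$-weight. The indices of the $U_{ia}$ are linearly independent, so the $X^T_{U_{ia}}$ are algebraically independent. Lemma~\ref{lem:substitution} now gives the last assertion.

Let $\Omega$ be the set of positive points at which all $X^T_{U_{ia}}$ are positive. It is open, and it contains $\exp(L\gamma)$ for large $L$. We show that it is closed in the positive orthant. At a point of $\Omega$, all $X^T_{\Sigma P_i\otimes N}$ are positive by~\eqref{eq:T}. For indecomposable $N$, write $N\to E'_N\to\tau^{-1}N\to$ for the Auslander--Reiten triangle. By Lemma~\ref{lem:mesh}, the function $l(N)=\log X^T_{\Sigma P_i\otimes N}$ satisfies $l(N)+l(\tau^{-1}N)\ge l(E'_N)$.

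In the split Grothendieck group of $D^b(\CC\Delta)$ we have the finite sum
\[
[N]+[\Sigma N]=\sum_{N'\text{ indec.}}\dim\Hom(N,N')\,\big([N']+[\tau^{-1}N']-[E'_{N'}]\big).
\]
To compare the coefficients of an indecomposable, apply $\Hom(N,-)$ to the Auslander--Reiten triangle ending in it. It follows that $l(P_a)+l(\Sigma P_a)\ge0$. So $X^T_{U_{ia}}X^T_{\Sigma U_{ia}}\ge1$ on $\Omega$, and hence on its closure, where $X^T_{U_{ia}}$ therefore cannot vanish. By connectedness, $\Omega$ is the whole orthant.
\end{proof}

\begin{theorem}\label{thm:main}
Let $Q$ be an acyclic affine quiver, $\Delta$ a Dynkin quiver, and $T$ any cluster-tilting object of $\cC$.
\begin{enumerate}
\item For every tube $\cT$ of rank $n$, the family $\F^T_\cT$ is an $n$-periodic infinite frieze pattern of type $\Delta$.
\item For every $f\in R(G)$, the growth coefficient $s_f(\F^T_\cT)$ does not depend on $\cT$.
\item If $M_\lambda[m]$ has quasi-length $m$ in a homogeneous tube, then
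\[
s_{\ch W^{(a)}_m}(\F^T_\cT)=X^T_{M_\lambda[m]\otimes P_a}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:anyT} we may take $T=T_0$. All the assertions are identities in $\mathcal P$, so by Proposition~\ref{prop:injective} they can be checked on leading forms. Part (1) then follows from Proposition~\ref{prop:leading} and Theorem~\ref{thm:qchar}(2).

By Propositions~\ref{prop:leading} and~\ref{prop:frobenius}, the leading form of $s_f(\F^{T_0}_\cT)$ is $f(z)$, where
\[
z_a=Y_a(R_1)\cdots Y_a(R_n)=Y_a(\delta).
\]
This does not depend on $\cT$, which proves (2). For a homogeneous tube, the substitution in Proposition~\ref{prop:leading} is $Y_{b,k}\mapsto z_b$. So (3) follows from Theorem~\ref{thm:qchar}(1).
\end{proof}

\begin{remark}
Applying (2) to a homogeneous tube shows that every growth coefficient is an integer polynomial in the $X^T_{M_\lambda\otimes P_a}$. For $\Delta=A_1$ we have $z^k+z^{-k}=\ch W_k-\ch W_{k-2}$, and (3) gives~\eqref{eq:old}.
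\end{remark}

The patterns of different tubes satisfy no further relations.

\begin{theorem}\label{thm:relations}
Let $\cT_1,\dots,\cT_l$ be distinct tubes and $T$ a cluster-tilting object. The ideal of polynomial relations over $\Z$ between the quiddity entries of $\F^T_{\cT_1},\dots,\F^T_{\cT_l}$, taken over one period of each, is generated by the relations
\[
s_{\omega_a}(\F^T_{\cT_j})=s_{\omega_a}(\F^T_{\cT_1})\qquad(a\in\Delta_0,\ 2\le j\le l).
\]
\end{theorem}

\begin{proof}
The substitution in Proposition~\ref{prop:anyT} is injective, so we may take $T=T_0$. Call a monomial in the quiddity entries \emph{reduced} if, for each $a$ and each $j\ge2$, it omits at least one entry of the $a$-th layer of $\cT_j$. By~\eqref{eq:top}, the relations replace the product of all these entries by the corresponding product for $\cT_1$, up to terms of smaller height. So reduced monomials span the quotient by the relations, and it suffices to show that their values are linearly independent.

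Let $R^{(j)}_p$ be the quasi-simples of $\cT_j$ and $n_j$ its rank. Suppose that $\sum c_{j,p}[R^{(j)}_p]=0$. Pairing with the $[R^{(j)}_p]$ under the Euler form shows that $c_{j,p}=c_j$ does not depend on $p$, and then $\sum_jc_j=0$. In particular, giving $Y_a(R^{(j)}_p)$ the height $\rho_a/n_j$ defines a grading on the ring of Laurent polynomials that these monomials generate.

By Proposition~\ref{prop:leading}, the leading form of a monomial in the quiddity entries has a unique highest term, namely the same monomial in the $Y_a(R^{(j)}_p)$. If two reduced monomials have the same highest term, their exponents in each layer differ by constants $c_j$ as above. Reducedness forces $c_j=0$ for $j\ge2$, and hence $c_1=0$. So the highest terms are distinct, and linear independence follows.
\end{proof}

We now show that the growth coefficients do measure growth.

\begin{theorem}\label{thm:positive}
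Let $T$ be any cluster-tilting object, and specialise its variables to positive real numbers. Then all entries of all $\F^T_\cT$ are positive. There are numbers $g_a>1$ with $g_a^2>\prod_{c\sim a}g_c$ such that, for every tube $\cT$, of rank $n$,
\[
s_f(\F^T_\cT)=f(g)\quad(f\in R(G)),\qquad\lim_{m\to\infty}\big(X^T_{R_p[m]\otimes P_a}\big)^{n/m}=g_a.
\]
In particular, the common monodromy is regular. If all variables are set to $1$, the entries are positive integers.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:anyT} we may take $T=T_0$. Let $y_a$ and $g_a$ be as in Proposition~\ref{prop:limit}. The inverse Cartan matrix has positive entries, so part (3) of that proposition gives $g_a>1$.

Apply $\zeta^t$ to~\eqref{eq:CC} with $M=R_p[m]$, and let $t\to\infty$ through multiples of $d$. The left side does not change. Each $Z_b/U_b$ is the sum of a regular and a preinjective module, and every term with a non-zero preinjective summand tends to $0$. By Proposition~\ref{prop:leading}, the entry therefore equals $\Psi^a_{p,m}$ evaluated at the positive numbers $Y_{b,k}=y_b(R_k)$. This gives $s_f=f(g)$. By Theorem~\ref{thm:qchar}(1), the entry is at least $Y_{a,p}\cdots Y_{a,p+m-1}$, which is bounded below by a positive constant times $g_a^{m/n}$.

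For the upper bound, let $\CC^*$ act on $L^a_{p,m}$ by rescaling $\varepsilon$. Passing to fixed points in~\eqref{eq:Psi} gives
\[
\Psi^a_{p,m}=\int_{U_0\supseteq\dots\supseteq U_{m-1}}\ \prod_{j=0}^{m-1}\Big(Y_{a,p+j}\prod_{b,k}A_{b,p+j+k}^{-\dim(\Lambda_a/U_j)_{b,k}}\Big),
\]
where the $U_j$ are graded submodules of $\Lambda_a$. Such a chain has at most $\dim\Lambda_a$ jumps. The product of $A_{b,k}$ over a period is $g_b^2/\prod_{c\sim b}g_c>1$, so $n$ consecutive factors with the same $U_j$ contribute at most $g_a$. The integrand is thus $O(g_a^{m/n})$. Fixing the graded dimensions of the $U_j$ divides the domain into polynomially many pieces in $m$. The integrand is constant on each piece, and each piece is isomorphic to one of finitely many varieties. So the entry is at most $g_a^{m/n}$ times a polynomial in $m$.
\end{proof}

For a representation $M$ of $Q$, let $e_k(M)$ be the Euler characteristic of the variety of chains of subrepresentations $U_1\subseteq\dots\subseteq U_{k-1}\subseteq M$.

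\begin{cor}\label{cor:flags}
Let $Q$ be any acyclic affine quiver and $k\ge2$. For every tube, the numbers $e_k(R_p[m])$ form a tame infinite $\SL_k$-frieze of positive integers. The monodromy matrices $\mathsf M$ of all tubes have $k$ distinct positive eigenvalues and are conjugate in $\mathrm{GL}_k(\QQ)$. Moreover,
\[
\sum_{m\ge0}e_k(M_\lambda[m])\,u^m=\frac1{\det(1-u\mathsf M)}.
\]
\end{cor}

\begin{proof}
Take $\Delta$ as in Example~\ref{ex:SLk} and $T=\CC Q\otimes\CC\Delta$ for the given orientation of $Q$, and set all variables to $1$. The $\CC\Delta$-module $P_1$ is injective, so $Z=M\otimes P_1$ in Lemma~\ref{lem:CC}. Its submodules are the chains above. Now apply Theorems~\ref{thm:main} and~\ref{thm:positive}, using that $\ch W^{(1)}_m$ is the character of $\operatorname{Sym}^m\CC^k$.
\end{proof}

\begin{remark}\label{rem:folding}
Let groups of automorphisms act on $Q$ and on $\Delta$, with no arrow inside an orbit. Take $T=\CC Q\otimes\CC\Delta$ and identify the variables in each orbit. Then~\eqref{eq:T} and~\eqref{eq:diamond} become the corresponding equations for the folded, non-simply-laced diagrams, and Theorems~\ref{thm:main} and~\ref{thm:positive} persist under this specialisation. The period must still be taken to be the rank of the unfolded tube, even if folding makes the minimal period smaller.
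\end{remark}

\section{Examples}

We take $\Delta=(1\to2)$, so that $G=\SL_3$, and revisit the two quivers of~\cite[Section~5]{BFPTY}. Let $T=\CC Q\otimes\CC\Delta$ and set all variables to $1$. By Lemma~\ref{lem:CC}, the quiddity row consists of
\[
w^1_{p,1}=e_3(R_p),\qquad w^2_{p,1}=\int_{U\subseteq R_p}e_2\big(\tau_-(R_p/U)\big).
\]
By Example~\ref{ex:SLk}, for period $2$ we have $s_{\omega_1}=w^1_{1,1}w^1_{2,1}-w^2_{1,1}-w^2_{2,1}$. For a constant row $(w^1,w^2)$ taken with period $3$, we have $s_{\omega_1}=(w^1)^3-3w^1w^2+3$. In both cases $s_{\omega_2}$ is obtained by exchanging the layers.

\begin{example}
Let $Q$ have type $\widetilde D_4$, with two arrows entering the central vertex and two leaving it. The quiddity rows are as follows.
\begin{center}
\begin{tabular}{lcc}
\toprule
tube & first layer & second layer\\
\midrule
containing the central simple module & $(34,3)$ & $(9,9)$\\
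the other two tubes of rank $2$ & $(10,10)$ & $(8,8)$\\
homogeneous & $(84)$ & $(44)$\\
\bottomrule
\end{tabular}
\end{center}
For instance, the quasi-simple of dimension vector $(1,1,1,1,1)$ has $e_3=\sum_{c=1}^3c^2(4-c)^2=34$. We find
\[
s_{\omega_1}=34\cdot3-18=10^2-16=84,\qquad s_{\omega_2}=9^2-37=8^2-20=44.
\]
Every monodromy matrix has characteristic polynomial $u^3-84u^2+44u-1$.
\end{example}

\begin{example}
Let $Q$ have type $\widetilde E_6$, with all arrows pointing towards the central vertex. The tube of rank $2$ has quiddity layers $(36,404)$ and $(63,53)$. Both tubes of rank $3$ have quiddity layers $(25,25,25)$ and $(16,16,16)$. We find
\begin{align*}
s_{\omega_1}&=36\cdot404-63-53=25^3-3\cdot25\cdot16+3=14428,\\
s_{\omega_2}&=63\cdot53-36-404=16^3-3\cdot25\cdot16+3=2899.
\end{align*}
By Corollary~\ref{cor:flags}, a homogeneous quasi-simple module has $e_3(M_\lambda)=14428$.
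\end{example}

\appendix
\section{Background on quivers and cluster characters}\label{app}

\subsection{Affine quivers}
Modules are finite-dimensional and are identified with representations. We write $S_i$, $P_i$ and $I_i$ for the simple, projective and injective modules at $i$, where $P_i$ is spanned by the paths starting at $i$. The shift and the Auslander--Reiten translation of the derived category are $\Sigma$ and $\tau$, and $\langle-,-\rangle$ is the Euler form.

The following facts on an affine quiver are classical; see~\cite{DR}. An indecomposable module is preprojective, regular or preinjective according as its defect is negative, zero or positive. The regular modules form pairwise orthogonal tubes, and the classes of the quasi-simples in each tube add up to $\delta$. There are a positive integer $d$, divisible by all ranks of tubes, and a rational number $\kappa>0$ such that
\begin{equation}\label{eq:coxeter}
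\tau^dv=v+\kappa d\,\partial(v)\,\delta\qquad(v\in K_0(\CC Q)).
\end{equation}

\subsection{The cluster category of a tensor product}
The algebra $H=\CC Q\otimes\CC\Delta$ has global dimension at most $2$, and its Serre functor is $\Sigma^2(\tau\otimes\tau)$. Let $\Theta_Q$ be the $\CC Q$-bimodule with $\tau_-=-\otimes_{\CC Q}\Theta_Q$, and define $\Theta_\Delta$ likewise. The tensor algebra of $\Theta_\Delta$ is the finite-dimensional algebra $\Pi$. So the bimodule $\Ext^2_H(H^*,H)=\Theta_Q\otimes\Theta_\Delta$ is tensor-nilpotent.

By Amiot~\cite[Section~4]{Am}, the cluster category $\cC$ of $H$ is then a Hom-finite $2$-Calabi--Yau triangulated category. It receives a triangle functor from $D^b(H)$, with
\begin{equation}\label{eq:orbit}
\Hom_\cC(C,C')=\bigoplus_{k\in\Z}\Hom_{D^b(H)}\big(C,(\tau\otimes\tau)^kC'\big).
\end{equation}
The image $T_0$ of $H$ is cluster-tilting, and its endomorphism algebra is the tensor algebra
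\begin{equation}\label{eq:B}
B=\bigoplus_{k\ge0}\Theta_Q^{\otimes k}\otimes\Pi_k.
\end{equation}
For simple modules $S$ and $S'$,
\begin{equation}\label{eq:quiver}
\dim\Ext^1_B(S,S')=\dim\Ext^1_H(S,S')+\dim\Ext^2_H(S',S).
\end{equation}
Standard derived equivalences between such algebras induce equivalences of their cluster categories, and $\cC$ is the cluster category of a Jacobi-finite quiver with potential~\cite{Ke11,Ke13}. For $\Delta=A_1$ it is the usual cluster category of $Q$.

\subsection{Cluster characters}
Let $T=\bigoplus T_j$ be a basic cluster-tilting object and $F=\Hom_\cC(T,-)$. Every $C$ lies in a triangle $T^1\to T^0\to C\to$ with $T^0,T^1\in\add T$, and $\ind C=[T^0]-[T^1]$. Let $\beta$ be the skew-symmetric matrix with entries $\beta_{jk}=\dim\Ext^1(S_j,S_k)-\dim\Ext^1(S_k,S_j)$, where the $S_j$ are the simple $\End_\cC(T)$-modules. By~\cite[Sections~2 and~3]{Pa08}, the index of $C$ minus its coindex is $\beta(\underline{\dim}\,FC)$, and the index is additive on triangles modulo the image of $\beta$. Palu's cluster character can therefore be written as
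\begin{equation}\label{eq:character}
X^T_C=x^{-\ind C}\int_{U\subseteq FC}x^{\beta(\underline{\dim}\,FC/U)}.
\end{equation}
It is multiplicative on direct sums, and $X^T_{\Sigma T_j}=x_j$. The indices of the indecomposable summands of any cluster-tilting object are linearly independent~\cite{DK}.

Write $E(\epsilon)$ for the middle term of an extension $\epsilon$. By~\cite[Theorem~1.1 and Section~2.5]{Pa12},
\begin{equation}\label{eq:mult}
\dim\Ext^1_\cC(C,C')\;X^T_CX^T_{C'}=\int_{\mathbb P\Ext^1_\cC(C,C')}X^T_{E(\epsilon)}+\int_{\mathbb P\Ext^1_\cC(C',C)}X^T_{E(\epsilon)}.
\end{equation}
The following consequence is proved by a standard induction, which goes back to~\cite{CK}.

\begin{lemma}\label{lem:substitution}
Let $T$ and $T'$ be cluster-tilting objects with $X^T_{\Sigma T'_j}\ne0$ for all $j$. Then the substitution $x_j\mapsto X^T_{\Sigma T'_j}$ sends $X^{T'}_C$ to $X^T_C$ for every $C$.
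\end{lemma}

\begin{proof}
Put $U=\Sigma T'$ and use induction on $\dim\Ext^1(C,U)$. If this is zero, then $C\in\add U$ and the claim is clear. Otherwise choose a summand $U_j$ with $\Ext^1(C,U_j)\ne0$. A non-split triangle $U_j\to E\to C\to$ gives an exact sequence
\[
\Hom(U_j,U)\to\Ext^1(C,U)\to\Ext^1(E,U)\to0
\]
whose first map is non-zero. So $\dim\Ext^1(E,U)<\dim\Ext^1(C,U)$. By the dual argument and the $2$-Calabi--Yau property, the same holds for non-split triangles $C\to E\to U_j\to$. Now compare~\eqref{eq:mult} for $T$ and for $T'$, with $C'=U_j$, and divide by $X^T_{U_j}$.
\end{proof}

\begin{thebibliography}{BBGTY}

\bibitem[Am]{Am} C.~Amiot, \emph{Cluster categories for algebras of global dimension 2 and quivers with potential}, Ann. Inst. Fourier 59 (2009).

\bibitem[BBGTY]{BBGTY} K.~Baur, L.~Bittmann, E.~Gunawan, G.~Todorov, E.~Y\i ld\i r\i m, \emph{Infinite friezes of affine type D}, preprint (2024).

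\bibitem[BFPTY]{BFPTY} K.~Baur, A.~Felikson, D.~Prasad, P.~Tumarkin, E.~Y\i ld\i r\i m, \emph{Growth of infinite frieze patterns of affine type}, arXiv:2603.21157.

\bibitem[BFPT]{BFPT} K.~Baur, K.~Fellner, M.~J.~Parsons, M.~Tschabold, \emph{Growth behaviour of periodic tame friezes}, Rev. Mat. Iberoam. 35 (2019).

\bibitem[BPT]{BPT} K.~Baur, M.~J.~Parsons, M.~Tschabold, \emph{Infinite friezes}, European J. Combin. 54 (2016).

\bibitem[BR]{BR} F.~Bergeron, C.~Reutenauer, \emph{$SL_k$-tilings of the plane}, Illinois J. Math. 54 (2010).

\bibitem[CK]{CK} P.~Caldero, B.~Keller, \emph{From triangulated categories to cluster algebras}, Invent. Math. 172 (2008).

\bibitem[CeDZ]{CDZ} S.~Cecotti, M.~Del Zotto, \emph{Infinitely many $\mathcal N=2$ SCFT with ADE flavor symmetry}, arXiv:1210.2886.

\bibitem[CiDZ]{CiDZ} M.~Cirafici, M.~Del Zotto, \emph{Discrete integrable systems, supersymmetric quantum mechanics, and framed BPS states -- I}, arXiv:1703.04786.

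\bibitem[Cox]{Cox} H.~S.~M.~Coxeter, \emph{Frieze patterns}, Acta Arith. 18 (1971).

\bibitem[DK]{DK} R.~Dehy, B.~Keller, \emph{On the combinatorics of rigid objects in 2-Calabi--Yau categories}, Int. Math. Res. Not. (2008).

\bibitem[DFK]{DFK} P.~Di Francesco, R.~Kedem, \emph{Difference equations for graded characters from quantum cluster algebra}, arXiv:1505.01657.

\bibitem[DXX]{DXX} M.~Ding, J.~Xiao, F.~Xu, \emph{Integral bases of cluster algebras and representations of tame quivers}, Algebr. Represent. Theory 16 (2013).

\bibitem[DR]{DR} V.~Dlab, C.~M.~Ringel, \emph{Indecomposable representations of graphs and algebras}, Mem. Amer. Math. Soc. 173 (1976).

\bibitem[Du]{Du} G.~Dupont, \emph{Transverse quiver Grassmannians and bases in affine cluster algebras}, Algebra Number Theory 4 (2010).

\bibitem[FG]{FG} V.~Fock, A.~Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006).

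\bibitem[FM01]{FM01} E.~Frenkel, E.~Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. 216 (2001).

\bibitem[FM02]{FM02} E.~Frenkel, E.~Mukhin, \emph{The $q$-characters at roots of unity}, Adv. Math. 171 (2002).

\bibitem[FR]{FR} E.~Frenkel, N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. 248 (1999).

\bibitem[FuM]{FuM} R.~Fujita, K.~Murakami, \emph{Deformed Cartan matrices and generalized preprojective algebras I: Finite type}, arXiv:2109.07985.

\bibitem[HL]{HL} D.~Hernandez, B.~Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. 18 (2016).

\bibitem[Ke11]{Ke11} B.~Keller, \emph{Deformed Calabi--Yau completions}, J. Reine Angew. Math. 654 (2011).

\bibitem[Ke13]{Ke13} B.~Keller, \emph{The periodicity conjecture for pairs of Dynkin diagrams}, Ann. of Math. 177 (2013).

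\bibitem[KNS]{KNS} A.~Kuniba, T.~Nakanishi, J.~Suzuki, \emph{$T$-systems and $Y$-systems in integrable systems}, J. Phys. A 44 (2011).

\bibitem[Na]{Na} H.~Nakajima, \emph{$t$-analogs of $q$-characters of Kirillov--Reshetikhin modules of quantum affine algebras}, Represent. Theory 7 (2003).

\bibitem[Pa08]{Pa08} Y.~Palu, \emph{Cluster characters for 2-Calabi--Yau triangulated categories}, Ann. Inst. Fourier 58 (2008).

\bibitem[Pa12]{Pa12} Y.~Palu, \emph{Cluster characters II: a multiplication formula}, Proc. Lond. Math. Soc. 104 (2012).

\bibitem[PS]{PS} P.-G.~Plamondon, S.~Stella, \emph{On the growth of friezes via theta functions}, arXiv:2604.10365.

\bibitem[Py]{Py} P.~Pylyavskyy, \emph{Zamolodchikov integrability via rings of invariants}, J. Integrable Syst. 1 (2016).

\bibitem[Wi]{Wi} H.~Williams, \emph{Toda systems, cluster characters, and spectral networks}, arXiv:1411.3692.

\end{thebibliography}

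\end{document}
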